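\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}

\begin{document}
\title{Biorthogonal ensembles with two-particle interactions:\\ beyond the one-cut case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the point processes on $[0,\infty)$ with density proportional to
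\[\prod_{i<j}(\lambda_j-\lambda_i)(\lambda_j^\theta-\lambda_i^\theta)\prod_{j=1}^n\lambda_j^\alpha e^{-nV(\lambda_j)},\qquad\theta>0.\]
For every real $\theta$ and every confining real analytic $V$, we prove that the equilibrium measure lives on finitely many intervals, and we obtain strong asymptotics for both families of biorthogonal polynomials and for their norming constants. There may be any number of cuts, singular points of any type, and a regular or critical hard edge. The formulas involve the theta function of a compact Riemann surface which exists also for irrational $\theta$. We deduce that linear statistics fluctuate like the sum of a Gaussian and a discrete Gaussian variable.
\end{abstract}

\section{Introduction}

The Muttalib--Borodin ensemble is the law
\begin{equation}\label{law}
\frac1{Z_n}\prod_{1\le i<j\le n}(\lambda_j-\lambda_i)(\lambda_j^\theta-\lambda_i^\theta)\prod_{j=1}^nw(\lambda_j)d\lambda_j,\qquad w(x)=x^\alpha e^{W(x)-nV(x)},
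\end{equation}
on $[0,\infty)^n$, where $\theta>0$ and $\alpha>-1$. It originates in the theory of disordered conductors \cite{Mut}. It is a determinantal process \cite{Bor}, whose kernel is built from the monic polynomials $p_j,q_j$ of degree $j$ defined by
\[\int_0^\infty p_j(x)q_k(x^\theta)w(x)dx=h_j\delta_{jk}.\]
The polynomial $p_n$ is also the average characteristic polynomial, $p_n(z)=\E\prod_j(z-\lambda_j)$.

For $\theta=1$, the large $n$ behavior of these polynomials is understood for every real analytic $V$. The equilibrium measure has finitely many cuts \cite{DKM}, and the asymptotics are expressed through hyperelliptic theta functions \cite{DKMVZ}. Theta functions appear already in Widom's work on fixed weights \cite{Wid}. For non-analytic varying weights on one interval, see \cite{Tot,DY}.

Claeys and Romano \cite{CR} initiated the corresponding program for $\theta>1$. They characterized $p_n$ and $q_n$ by Riemann--Hilbert (RH) problems, computed one-cut equilibrium measures, and left the asymptotic analysis open. It has since been carried out in the one-cut case. A regular hard edge was treated for $1/\theta\in\mathbb N$ in \cite{KM,Mol}, for $\theta\in\mathbb N$ in \cite{WZ}, and for all $\theta>0$ by Wang \cite{Wan}. Weights on an interval away from $0$ were treated in \cite{Cha}, and the hard-to-soft transition for $\theta\in\mathbb N$ in \cite{WX}. For central limit theorems in the one-cut case, see \cite{BD,Lam}. The expansion of Borot, Guionnet and Kozlowski \cite{BGK} allows several cuts. However, it needs an off-critical equilibrium measure and an interaction which is analytic near the support, and the latter excludes a hard edge at $0$ when $\theta\ne1$. In this paper we describe the asymptotics for all $\theta>0$ and all real analytic $V$, with none of these restrictions.

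\medskip

We call a real function $F\in C[0,\infty)\cap C^2(0,\infty)$ \emph{admissible} if $|xF'|+|x^2F''|=O(x^\beta)$ as $x\to0$, for some $\beta>0$. Throughout, $V$ and $W$ are admissible and
\begin{equation}\label{growth}
\lim_{x\to\infty}V(x)/\log x=+\infty,\qquad |W|\le C(1+|V|).
\end{equation}
Since $W$ may be replaced by $W+kV$, results on degree $n$ cover the degrees $n+k$ as well. We write
\[\gamma=\frac\theta{1+\theta},\qquad L(z,y)=\log|z-y|+\log|z^\theta-y^\theta|,\qquad U\nu(z)=\int L(z,y)d\nu(y).\]
The equilibrium measure $\mu$ is the probability measure on $[0,\infty)$ minimizing $-\frac12\int U\mu\,d\mu+\int Vd\mu$. It is unique and has compact support $S$. For some constant $\ell$, the function
\[\Phi=V+\ell-U\mu\]
is $\ge0$ quasi-everywhere and $\le0$ on $S$ \cite{BLTW}. We will see that $\mu$ has a density $\psi$ and that $\Phi$ is continuous. The only information about $\mu$ which our asymptotic analysis requires is the following.

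\medskip\noindent\textbf{Condition F.} $S=\bigcup_{j=0}^N[a_j,b_j]$ with $0\le a_0<b_0<\dots<a_N<b_N$. Moreover, there are constants $c,A>0$ and a finite set $\cE$, containing $0$ and all endpoints, such that
\[\psi(x)+\Phi(x)\ge c\min\{1,\dist(x,\cE)\}^A\qquad\text{for a.e. }x>0.\]

Associated with $S$ is the slit strip
\[\Omega=\{\tau:-\pi/\theta<\Im\tau<\pi\}\setminus\{t\in\mathbb R:e^t\notin\operatorname{int}S\}.\]
Let $G_\Omega$ be its Green function, with singularity $-\log|\tau-\tau'|$.

\begin{theorem}\label{thm:eq}
Let $\theta>0$ and let $V$ be real analytic on $[0,\infty)$. Then Condition F holds, and
\begin{equation}\label{density}
\psi(x)=\frac1{2\pi^2x}\int_S\big(yV''(y)+V'(y)\big)G_\Omega(\log x,\log y)dy.
\end{equation}
If $0\in S$, then $\psi(x)\sim cx^{k\gamma-1}$ as $x\to0$, with $c>0$ and an integer $k\ge1$. Unless $\theta$ is an integer, $k<1+\theta$.
\end{theorem}

\begin{remark}
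For $N=0$, the map $J$ of \cite{CR} uniformizes $\Omega$, and \eqref{density} is the formula found there. The two hard edge exponents observed in \cite{CR} correspond to $k=1$ and $k=2$.
\end{remark}

To state the asymptotics, we need the quadratic form
\[\langle f,f\rangle=\sup_\nu\Big(2\int fd\nu+\int U\nu\,d\nu\Big),\]
where $\nu$ runs over real measures on $S$ with finite energy and total mass $0$. Both logarithmic kernels in $L$ are negative definite on such measures. Hence $\langle f,f\rangle\le C\|f\|^2_{C^1(S)}$. We extend the form bilinearly to complex functions. If there is a measure $B_f$ on $S$ of mass $0$ such that $UB_f+f$ is constant on $S$, then $\langle f',f\rangle=\int f'dB_f$. We use this formula as the definition of $\langle f',f\rangle$ when $f'$ has a logarithmic singularity. In Section \ref{sec:surface} we construct $B_f$ for the functions
\[1_j=1_{[a_j,\infty)}\quad(1\le j\le N),\qquad l_z(y)=\log(z-y),\qquad\tilde l_\zeta(y)=\log(\zeta-y^\theta),\]
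where $\Im z,\Im\zeta\ge0$, $z\notin S$, $\zeta\notin S^\theta$, and arguments are taken in $[0,\pi]$. We also construct a measure $\omega$ on $S$ of mass $1$ whose potential $U\omega$ equals a constant $\ell_S$ on $S$. Put
\[\bv(f)=(\langle f,1_j\rangle)_{j=1}^N,\qquad\Gamma=(\langle1_j,1_k\rangle)_{j,k=1}^N,\qquad\Theta(v)=\sum_{k\in\mathbb Z^N}e^{2\pi ik\cdot v-2\pi^2k\cdot\Gamma k}.\]
By Poisson summation, $\Theta>0$ on $\mathbb R^N$. For $N=0$ we have $\Theta=1$. Finally, let
\[\chi(x)=W(x)+\alpha\log x-\tfrac12\log(\theta x^{\theta-1}),\qquad\be_n=n\Big(\int1_jd\mu\Big)_j+\bv(\chi),\qquad\boldsymbol\omega=\Big(\int1_jd\omega\Big)_j,\]
and
\[F_n[f]=\exp\Big(\langle\chi,f\rangle+\tfrac12\langle f,f\rangle\Big)\frac{\Theta(\be_n+\bv(f))}{\Theta(\be_n)}.\]

\begin{theorem}\label{thm:main}
Let $\theta>0$ and assume Condition F; in particular, $V$ may be any real analytic function satisfying \eqref{growth}. There is $\kappa>0$ such that the following hold as $n\to\infty$.
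\begin{itemize}
\item[(i)] Uniformly for $z$ and $\zeta$ in the closed upper half-plane, bounded away from $S$ and $S^\theta$ respectively,
\[p_n(z)=e^{n\int l_zd\mu}\big(F_n[l_z]+O(n^{-\kappa})\big),\qquad q_n(\zeta)=e^{n\int\tilde l_\zeta d\mu}\big(F_n[\tilde l_\zeta]+O(n^{-\kappa})\big).\]
\item[(ii)] The norming constants satisfy
\[h_n=2\pi\exp\Big(n\ell+\frac{\ell_S}2+\int\chi\,d\omega\Big)\frac{\Theta(\be_n+\boldsymbol\omega)}{\Theta(\be_n)}\big(1+O(n^{-\kappa})\big).\]
\item[(iii)] Suppose that, near some $x^*>0$, the functions $V$ and $W$ are real analytic and $\psi$ is bounded below by a positive constant. Then, uniformly for real $x$ near $x^*$,
\[p_n(x)=2e^{n\int\log|x-y|d\mu(y)}\Big(\Re\big[e^{i\pi n\mu([x,\infty))}F_n[l_{x+i0}]\big]+O(n^{-\kappa})\Big).\]
The same formula holds for $q_n(x^\theta)$, with $\log|x^\theta-y^\theta|$ and $\tilde l_{x^\theta+i0}$.
\end{itemize}
\end{theorem}

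\begin{remark}
The formulas do not depend on the nature of the points of $\cE$. The density may vanish to high order at endpoints or inside $S$, and $\Phi$ may vanish outside $S$. We do not describe the polynomials in shrinking neighborhoods of these points, where the answer does depend on their type.
\end{remark}

Our last result concerns the linear statistics $X_n(f)=\sum_jf(\lambda_j)$.

\begin{theorem}\label{thm:clt}
Assume Condition F. Let $f\in C^1[0,\infty)$ be real, with $xf'(x)\to0$ as $x\to\infty$. Then
\begin{equation}\label{clt}
\log\E e^{X_n(f)-\E X_n(f)}=\tfrac12\langle f,f\rangle+\log\frac{\Theta(\be_n+\bv(f))}{\Theta(\be_n)}-\bv(f)\cdot\nabla\log\Theta(\be_n)+o(1).
\end{equation}
\end{theorem}

\begin{remark}
Write $\bv=\bv(f)$. By Poisson summation, the right-hand side of \eqref{clt} is the logarithmic Laplace transform of a sum of two independent variables. One is a centered Gaussian of variance $\langle f,f\rangle-\bv\cdot\Gamma^{-1}\bv$. The other is $\bv\cdot\Gamma^{-1}(k-\E k)$, where $k\in\mathbb Z^N$ has weights proportional to $\exp(-\frac12(k-\be_n)\cdot\Gamma^{-1}(k-\be_n))$. For $\theta=1$ this picture is due to \cite{Pas,Shc}, and for off-critical analytic interactions to \cite{BGK}.
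\end{remark}

\subsubsection*{Outline}
Section \ref{sec:eq} establishes a maximum principle for $L$ and proves Theorem \ref{thm:eq}. The behavior at $0$ is controlled by Almgren's frequency function, as in the thin obstacle problem \cite{ACS}. Section \ref{sec:surface} solves a model problem on the double of $\Omega$. Theorem \ref{thm:main} is proved in Section \ref{sec:asy}, without local parametrices. We first bound the potential of the zeros of $p_n$ up to $O(\log n)$. This is enough to show that a certain Herglotz function is asymptotically reflectionless, and that in turn determines the zeros. Passing to a positive measure which depends on the unknown zeros is a device from the theory of multiple orthogonality \cite{GR}. For reflectionless functions and their divisors, see \cite{SY}. Theorem \ref{thm:clt} is proved in Section \ref{sec:clt}. The positive constants $C,c,\kappa$ do not depend on $n$ and may change from line to line.

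\section{Equilibrium problem}\label{sec:eq}

\subsection{A Poisson formula and a maximum principle}

Let $\eta_0=\frac\pi2\min\{1,1/\theta\}$. All measures in this subsection are finite, real, and compactly supported in $[0,\infty)$.

\begin{lemma}\label{lem:poisson}
For $0<\eta\le\eta_0$ there is an even probability density $\pi_\eta$ such that, for every $\nu$,
\begin{equation}\label{poisson}
U\nu(e^{t\pm i\eta})=\int_{\mathbb R}\pi_\eta(t-s)U\nu(e^s)ds,\qquad\pi_\eta(t)\asymp\frac\eta{\cosh\gamma t-\cos\gamma\eta}.
\end{equation}
\end{lemma}

\begin{proof}
We have $L(e^\tau,e^s)=\frac{1+\theta}2(\Re\tau+s)+k(\tau-s)$ with $k(\tau)=\log|4\sinh\frac\tau2\sinh\frac{\theta\tau}2|$. Away from $\xi=0$, the Fourier transform of $k(\cdot+i\eta)$ is
\[-\frac\pi\xi\Big(\frac{\cosh(\pi-\eta)\xi}{\sinh\pi\xi}+\frac{\cosh(\pi/\theta-\eta)\xi}{\sinh(\pi\xi/\theta)}\Big).\]
With $a=\pi/\gamma$ and $b=\pi-\pi/\theta$, its ratio to the value at $\eta=0$ is
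\[\widehat\pi_\eta(\xi)=\frac{\sinh(a-\eta)\xi+\sinh\eta\xi\,\cosh b\xi}{\sinh a\xi}.\]
For $0<d<2a$, the function $\sinh(a-d)\xi/\sinh a\xi$ is the Fourier transform of $\frac\gamma{2\pi}\frac{\sin\gamma d}{\cosh\gamma t-\cos\gamma d}$. Adding three such terms gives
\[\pi_\eta(t)=\frac\gamma{2\pi}\frac{\sin\epsilon\,(1-\cos\vartheta)(X^2+X\cos\epsilon-1-\cos\vartheta)}{(X-\cos\epsilon)(X-\cos(\vartheta+\epsilon))(X-\cos(\vartheta-\epsilon))},\]
where $X=\cosh\gamma t$, $\epsilon=\gamma\eta$ and $\vartheta=2\pi/(1+\theta)$. Since $\epsilon\le\frac14\min\{\vartheta,2\pi-\vartheta\}$, the two-sided bound follows. The difference $k(\cdot+i\eta)-k*\pi_\eta$ is a polynomial which vanishes at infinity, so it is zero. Convolution with $\pi_\eta$ preserves affine functions, and \eqref{poisson} follows.
\end{proof}

We will also use that $L(xe^{i\eta},y)\ge L(x,y)$, and more precisely that for positive $\nu$,
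\begin{equation}\label{mono}
U\nu(e^{t+i\eta})-U\nu(e^t)\ge c\,\nu([e^{t-\eta},e^{t+\eta}]).
\end{equation}

\begin{lemma}\label{lem:max}
Let $\nu=\nu^+-\nu^-$ have mass $0$, with $U\nu^-$ continuous, and set $U\nu(\infty)=0$. Let $\Sigma\supset\supp\nu^-$ be compact and nonempty, and suppose that $0\in\Sigma$ or $0\notin\supp\nu$. Then the maximum of $U\nu$ over $[0,\infty]$ is attained on $\Sigma$.
\end{lemma}

\begin{proof}
The function $u=U\nu$ is upper semicontinuous. Suppose that its maximum $M$ is attained at $x\notin\Sigma$. Let $I=\int e^{-\gamma|s|}(M-u(e^s))ds$. By \eqref{poisson},
\[M-u(e^{t+i\eta})\ge c\,\eta\,e^{-\gamma|t|}I.\]
If $x=e^t\in(0,\infty)$, the left side is at most $O(\eta^2)$ as $\eta\to0$, by \eqref{mono} for $\nu^+$ and smoothness of $U\nu^-$ near $x$. If $x=0$ or $x=\infty$, the left side is $O(e^{-\min\{1,\theta\}|t|})$ as $e^t\to x$ with $\eta=\eta_0$, and $\gamma<\min\{1,\theta\}$. In all cases $I=0$. Hence $u\equiv M$.
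\end{proof}

\begin{lemma}\label{lem:dens}
The measure $\mu$ has a density $\psi(x)\le Cx^{\beta-1}$, for some $\beta>0$. Consequently $U\mu$ is H\"older continuous on bounded subsets of the sector $|\arg z|\le\eta_0$, $\Phi\ge0$ everywhere, and $\Phi=0$ on $S$.
\end{lemma}

\begin{proof}
Let $e^t\in S$, and take the admissibility exponent $\beta$ smaller than $\gamma$. For a.e.\ $s$ we have $U\mu(e^{t+s})-U\mu(e^t)\le V(e^{t+s})-V(e^t)$. For large $t+s$ we use instead that the left side is $O(t+s)$. We integrate against $\pi_\eta(s)$. For $|s|\le1$, the even part of the right side is $O(e^{\beta t}s^2)$. For $|s|>1$, the bound is $O(e^{\beta(t+|s|)})$. Thus \eqref{poisson} and \eqref{mono} give $\mu([e^{t-\eta},e^{t+\eta}])\le C\eta e^{\beta t}$. There is no atom at $0$, since the energy is finite. The density therefore lies in $L^p$ for some $p>1$, both in the variable $x$ and in the variable $x^\theta$, and the remaining claims follow.
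\end{proof}

\subsection{Proof of Theorem \ref{thm:eq}}

Write $z=e^\tau$, $\tau=t+i\varphi$, $x=e^t$, and
\[G_1=z\int\frac{d\mu(y)}{z-y},\qquad G_2=\theta z^\theta\int\frac{d\mu(y)}{z^\theta-y^\theta},\qquad\delta=G_1+G_2-zV'(z).\]
By Lemma \ref{lem:dens}, $\delta$ has boundary values $\delta_+=-x\Phi'-2\pi ix\psi$ in $L^p_{\rm loc}$ for all $p<\infty$. Since $\Phi'\psi=0$ a.e., $\delta_+^2$ is real. As in \cite{DKM}, it follows by reflection that $q=\delta^2$ is analytic across the real $\tau$-axis, where
\[q=(x\Phi')^2-(2\pi x\psi)^2\not\equiv0.\]
We claim that
\begin{equation}\label{qlow}
|q|\ge cx^A\qquad\text{for small }x>0.
\end{equation}
Given this, $q$ has finitely many zeros in bounded subsets of $(0,\infty)$, all of finite order. The set $S$ is the closure of $\{q<0\}$. Between consecutive zeros of $q$, the function $\Phi\ge0$ is monotone. Condition F follows.

If $0\notin S$, then $\delta$ is near $0$ the sum of a power series in $x$ and one in $x^\theta$, and \eqref{qlow} is clear. Suppose that $0\in S$. For $t$ sufficiently negative, define
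\[v=\begin{cases}\int\log|z-y|d\mu(y)-\Re V(z)+C_+,&0<\varphi<\pi,\\ -\int\log|z^\theta-y^\theta|d\mu(y)+C_-,&-\pi/\theta<\varphi<0,\end{cases}\]
with $C_\pm$ chosen such that $v\to0$ as $t\to-\infty$. Then $\cY=v_t-iv_\varphi$ equals $G_1-zV'$ on the upper part and $-G_2$ on the lower part. Let $\cY^*(\tau)=\overline{\cY(\bar\tau)}$. Just above the axis we have $\cY-\cY^*=\delta$, while $\cY+\cY^*$ extends analytically across the axis. So $v$ is $C^1$ up to the axis from both sides. Moreover:
\begin{itemize}
\item $v_\varphi=0$ on the two outer edges of the strip;
\item on the axis, $v_\varphi=\pi x\psi$ from both sides, and $v$ jumps by $-\Phi$;
\item as $t\to-\infty$, $v$ and the local $L^2$ norm of $\nabla v$ decay exponentially, by Lemma \ref{lem:dens}.
\end{itemize}

Call $\lambda>0$ resonant if $\lambda\in\mathbb N\cap\theta\mathbb N$. For such $\lambda$, the function $y(t)=\int v\cos\lambda\varphi\,d\varphi$ solves $y''=\lambda^2y$, so it is a multiple of $e^{\lambda t}$. We subtract from $v$ its orthogonal projection, in the variable $\varphi$, onto all resonant $\cos\lambda\varphi$. This projection is harmonic and even in $\varphi$. Subtracting it changes neither $\delta$ nor the properties above.

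Since $\Phi'\psi=0$, the function $\Im\cY^2$ is continuous across the axis, and it vanishes on the outer edges. By Cauchy's theorem, $\int(v_t^2-v_\varphi^2)d\varphi$ is independent of $t$, hence zero. Let $H(t)=\int v^2d\varphi$. Since $\Phi\psi=0$, Green's formula gives
\[H''=2\int|\nabla v|^2d\varphi=4\int v_t^2d\varphi.\]
So $H$ is convex and tends to $0$ at $-\infty$. It is positive, because $\delta\not\equiv0$. By Cauchy--Schwarz, $H'^2\le HH''$. Therefore $H'/H$ decreases to a limit $2\lambda$ as $t\to-\infty$, and $\lambda>0$ by the exponential decay.

Let $t_k\to-\infty$, $v_k=v(t_k+\cdot)/\sqrt{H(t_k)}$, and let $H_k$ be the corresponding function $H$. Then $H_k\to e^{2\lambda t}$, together with the first derivative. Hence $v_k$ is locally bounded in $H^1$ on either side of the axis, and on bounded $t$-intervals
\[\iint(\partial_tv_k-\lambda v_k)^2=\int\big(\tfrac14H_k''-\lambda H_k'+\lambda^2H_k\big)dt\to0.\]
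Along a subsequence, $v_k$ converges to a nonzero limit for which $\cY=A_\pm e^{\lambda\tau}$ on the two sides. The rescaled functions $\delta^2$ and $\cY+\cY^*$ are holomorphic across the axis and locally bounded in $L^1$. They therefore converge locally uniformly there. Thus $A_++\bar A_-$ is real, and
\[q(t_k+\tau)/H(t_k)\to(A_+-\bar A_-)^2e^{2\lambda\tau}.\]
If $A_+=\bar A_-$, the limit of $v_k$ is a multiple of $e^{\lambda t}\cos\lambda\varphi$ on the whole strip. The condition on the outer edges then makes $\lambda$ resonant, which we have excluded. So $A_+\ne\bar A_-$. As the sequence was arbitrary, $|q|\ge cH\ge ce^{At}$ for very negative $t$. This proves \eqref{qlow}.

For \eqref{density}, consider the function on $\Omega$ which equals $\Im G_1$ for $\varphi>0$ and $-\Im G_2$ for $\varphi<0$. It is bounded and continuous, vanishes on $\partial\Omega$, and equals $-\pi x\psi$ on the axis. Its Laplacian is the measure $\partial_t(xV')dt$ on $\log S$. Green's representation formula gives \eqref{density}.

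Finally, let $0\in S$. Near $0$ there is no gap, so the original function $\cY$ is holomorphic across the axis, tends to $0$, and is real on the outer edges. Hence $\cY=\sum_{k\ge1}y_k(e^{i\pi/\theta}z)^{k\gamma}$ with real $y_k$, and
\[\pi x\psi(x)=-\sum_{k\ge1}y_k\sin\frac{k\pi}{1+\theta}\,x^{k\gamma}.\]
On the lower edge $|G_2|\ge c|z|^\theta$, so the first nonzero $y_k$ has $k\le1+\theta$. If $\theta\notin\mathbb N$, the corresponding sine is nonzero. \qed

\section{The Riemann surface and the model problem}\label{sec:surface}

From now on we assume Condition F.

\subsection{Differentials and measures}

Let $\cR$ be the Schottky double of $\Omega$, a compact surface of genus $N$. It consists of two sheets: $\cR_1=\overline{\mathbb C}\setminus S$ with coordinate $z=e^\tau$, and $\cR_2=\overline{\mathbb C}\setminus S^\theta$ with coordinate $\zeta=e^{\theta\tau}$. The point $x\pm i0$ of the first sheet is glued to $x^\theta\mp i0$ on the second. A local coordinate at an endpoint $e>0$ is $\sqrt{z-e}$. At a hard edge $a_0=0$ it is $z^\gamma$. We write $0_i,\infty_i$ for the points $0,\infty$ of $\cR_i$, with $0_1=0_2=a_0$ if $a_0=0$. The differential $d\tau$ is meromorphic on $\cR$, with divisor
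\[(d\tau)=\sum_{j=0}^N(a_j+b_j)-0_1-0_2-\infty_1-\infty_2.\]
The two copies of the gap $[b_{j-1},a_j]$ form an oval $A_j$, which we orient from right to left on $\cR_1$. Loops in $\cR_1$ around $[a_j,b_N]$ serve as $B$-cycles. We call a differential \emph{normalized} if its $A$-periods vanish.

We use the following classical facts \cite{Fay}. For given residues with sum zero, there is a unique normalized differential with simple poles. The prime form $E(P,P')$ vanishes only for $P=P'$, where it behaves like the difference of local coordinates. The expression $E(P,P')^{-2}$ is a differential in $P$ with trivial multipliers along the $A$-cycles. The normalized differential with residues $1,-1$ at $P',P''$ is $d_P\log(E(P,P')/E(P,P''))$. At $\infty_1$ and $\infty_2$ we evaluate $E$ in the coordinates $1/z$ and $1/\zeta$.

\begin{lemma}\label{lem:B}
The measures $\omega$ and $B_f$, for $f=1_j,l_z,\tilde l_\zeta$, exist. Let $d$ be the distance to the endpoints of $S$. Their densities are $O(d^{-1+\epsilon})$ for some $\epsilon>0$, with derivatives $O(d^{-2})$. Near $S$, the functions $U\omega-\ell_S$ and
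\[\mathcal G_f=UB_f+f-(\text{its value on }S)\]
are $O(\dist(\cdot,S)^{1/2})$. The bounds are uniform for $z,\zeta$ bounded away from $S,S^\theta$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a differential with simple poles, none of them over $S$. Let $B=-\frac1{2\pi i}(\Lambda_+-\Lambda_-)$, where $\Lambda_\pm$ are the boundary values on $S$ from $\cR_1$. The boundary values from $\cR_2$ are the same, in the opposite order. By Liouville's theorem,
\[\Lambda=d\Big(\int\log(z-y)dB(y)+f_1(z)\Big)\text{ on }\cR_1,\qquad\Lambda=-d\Big(\int\log(\zeta-y^\theta)dB(y)+f_2(\zeta)\Big)\text{ on }\cR_2,\]
where $f_1,f_2$ are sums of logarithms accounting for the finite poles. Averaging the two boundary values shows that $UB(x)+f_1(x)+f_2(x^\theta)$ is constant on each interval of $S$. Off $S$, its differential is $\Lambda|_{\cR_1}-\Lambda|_{\cR_2}$. So it changes by $-\oint_{A_k}\Lambda$ across the $k$-th gap.

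For $B_{1_j}$, take the holomorphic differential $\varpi_j$ with $\oint_{A_k}\varpi_j=\delta_{jk}$. For $B_{l_z}$, $B_{\tilde l_\zeta}$ and $\omega$, take the normalized differentials with residue divisors $z-\infty_1$, $\infty_2-\zeta$ and $\infty_2-\infty_1$. Real $z$ and $\zeta$ are obtained as limits from above. The bounds follow from the local coordinates.
\end{proof}

This construction shows that the period matrix of $\cR$ is $2\pi i\Gamma$, so that $\Theta$ is its Riemann theta function. The Abel map $\mathcal A$ based at $\infty_1$ is $\bv(l_z)$ on the upper half of $\cR_1$. Integrating $\varpi_j$ from $\infty_1$ to $\infty_2$ through $b_N$ gives $UB_{1_j}(b_N)=\int1_jd\omega-1$. Hence $\mathcal A(\infty_2)=\boldsymbol\omega$ modulo $\mathbb Z^N$. We also have
\begin{equation}\label{prime}
e^{\langle l_z,l_z\rangle}dz=\pm E(z,\infty_1)^{-2},\qquad e^{\ell_S}=|E(\infty_1,\infty_2)|^{-2}.
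\end{equation}
For the first identity, $(z'-z)e^{\langle l_{z'},l_z\rangle}$ is proportional, as a function of $z'$, to $E(z',z)/E(z',\infty_1)$. Compare $z'\to\infty$ with $z'\to z$. For the second, let $E_{12}=|E(\infty_1,\infty_2)|$. On $\Omega$, the function $\log|E(P,\infty_2)/E(P,\infty_1)|$ equals $\int\log|z-y|d\omega+\log E_{12}$ on the first sheet, and $-\int\log|\zeta-y^\theta|d\omega-\log E_{12}$ on the second. The two expressions agree on $S$.

\subsection{Solution of the model problem}

Let $\bP=(P_1,\dots,P_N)$, where $P_j\in A_j$ is not an endpoint. Let $P_j$ lie over $x=d_j^{1/\theta}$, and put
\[m_\bP(\zeta)=-\frac{\prod_{j=1}^N(\zeta-d_j)}{\prod_{j=0}^N\sqrt{(\zeta-a_j^\theta)(\zeta-b_j^\theta)}},\qquad m_\bP(\zeta)\sim-\frac1\zeta\quad(\zeta\to\infty).\]

\begin{proposition}\label{prop:model}
There is a real measure $\nu_\bP$ of mass $0$, consisting of a measure on $S$ and of unit masses at those $P_j$ which lie on $\cR_1$, such that
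\begin{equation}\label{modeleq}
U\nu_\bP(x)=c_\bP+\log|m_\bP(x^\theta)|+\tfrac12\log(\theta x^{\theta-1})\qquad\text{a.e. on }S.
\end{equation}
With $\be=-(\nu_\bP(S\cap[a_j,\infty)))_{j=1}^N$, we have
\begin{equation}\label{modelsol}
e^{\int l_zd\nu_\bP}=e^{\frac12\langle l_z,l_z\rangle}\frac{\Theta(\be+\bv(l_z))}{\Theta(\be)},\qquad e^{c_\bP}=e^{\ell_S/2}\frac{\Theta(\be+\boldsymbol\omega)}{\Theta(\be)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda$ be the normalized differential with residue divisor $2\sum P_j-2\infty_1-(d\tau)$. The residues on each $A_j$ sum to zero, so the $A$-periods are well defined. By uniqueness, $\Lambda$ is real. Define $\nu_\bP$ as the sum of the measure $-\frac1{4\pi i}(\Lambda_+-\Lambda_-)$ on the interior of $S$ and of the following atoms: $1$ at each $P_j\in\cR_1$, $-\frac14$ at each positive endpoint, and $-\frac1{2(1+\theta)}$ at $0$ if $a_0=0$. Comparing jumps and residues, we find that $\nu_\bP$ has mass $0$ and that
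\[\Lambda=d\Big(\log z+2\int\log(z-y)d\nu_\bP\Big)\text{ on }\cR_1,\qquad\Lambda=d\Big(\log(\zeta m_\bP^2)-2\int\log(\zeta-y^\theta)d\nu_\bP\Big)\text{ on }\cR_2.\]
As in Lemma \ref{lem:B}, this gives \eqref{modeleq}, with one constant for all intervals.

Let $F$ and $\widehat F$ be the two sides of the first identity in \eqref{modelsol}. The differential $F^2dz$ is a constant times $e^{\int\Lambda}d\tau$. So it continues to a multiplicative differential on $\cR$ with divisor $2\sum P_j-2\infty_1$ and trivial $A$-multipliers. By \eqref{prime}, $\widehat F^2dz$ has trivial $A$-multipliers as well, and its divisor is twice that of $\Theta(\be+\mathcal A)$, minus $2\infty_1$. Hence $\varrho=\widehat F/F$ continues meromorphically along all paths in $\cR$, with at most simple poles at the $P_j$.

For $x$ in the $j$-th gap, $l_x=\log|x-\cdot|+i\pi1_j$ on $S$. Let $\epsilon_j$ be the $j$-th unit vector. For real $v$, completing the square gives
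\begin{equation}\label{half}
\Theta(v+i\pi\Gamma\epsilon_j)=e^{\pi^2\Gamma_{jj}/2-i\pi v_j}\,T_j(v),\qquad T_j(v)=\sum_{k\in\mathbb Z^N+\epsilon_j/2}e^{2\pi ik\cdot v-2\pi^2k\cdot\Gamma k}\in\mathbb R.
\end{equation}
It follows that $\widehat F(x)$ has argument $-\pi\be_j$ modulo $\pi$, and the same holds for $F(x)$. On the rest of $\mathbb R\setminus S$ both are real. By reflection, $\varrho$ is single-valued on $\cR_1$, and thus along the $B$-cycles.

Along $A_j$, the function $\varrho$ is real and its multiplier is $\pm1$. On this oval $\mathcal A-i\pi\Gamma\epsilon_j$ is real, and it increases by $\epsilon_j$ in one turn. As $T_j(v+\epsilon_j)=-T_j(v)$, the function $\Theta(\be+\mathcal A)$ has an odd number of zeros on $A_j$. Together with $P_j$, this gives $\varrho$ an even number of sign changes. So the multiplier is $1$, and $\varrho$ is meromorphic on $\cR$.

If $\varrho$ were not constant, the Riemann--Roch theorem would give a nonzero holomorphic differential vanishing at all $P_j$. We may take it real. It then has an even number of zeros on each oval, hence at least $2N>2N-2$ zeros, which is impossible. Thus $\varrho=\varrho(\infty_1)=1$.

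By \eqref{modeleq}, the continuation of $F^2dz$ to the second sheet of $\Omega$ has modulus
\[e^{2c_\bP}|m_\bP|^2e^{-2\int\log|\zeta-y^\theta|d\nu_\bP}|d\zeta|.\]
We evaluate $F^2dz=\widehat F^2dz$ at $\infty_2$ and use \eqref{prime}. This gives the second identity in \eqref{modelsol}.
\end{proof}

For real $\be$, the function $\Theta(\be+\mathcal A)$ has exactly $N$ zeros on $\cR$, by Riemann's theorem. The argument above shows that they all lie on the ovals.

\section{Asymptotics of the biorthogonal polynomials}\label{sec:asy}

The substitution $x\mapsto x^\theta$ interchanges $p_n$ and $q_n$, and replaces $\theta$ by $1/\theta$. It preserves our assumptions, the function $\chi$ and the form $\langle\cdot,\cdot\rangle$. It is therefore enough to study $p_n$.

The functions $x^{k\theta}$ form a Chebyshev system, so $p_n$ has simple zeros $0<x_1<\dots<x_n$. Put $x_0=0$, $x_{n+1}=\infty$, $\zeta_j=x_j^\theta$, and
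\[\rho=\sum_{j=1}^n\delta_{x_j},\qquad\nu=\rho-n\mu,\qquad u=U\nu,\qquad c_n=\log h_n-n\ell,\qquad\Pi(z)=\prod_{j=1}^n(z-x_j)(z^\theta-\zeta_j).\]
The function $\Pi$ is nonnegative on $[0,\infty)$. It is $p_n(z)$ times a monic polynomial of degree $n$ in $z^\theta$. Therefore
\[d\sigma=h_n^{-1}\Pi w\,dx=e^{u-c_n-n\Phi}x^\alpha e^Wdx\]
is a probability measure. Biorthogonality says that its Stieltjes transform vanishes at the $\zeta_j$:
\[m(\zeta)=\int\frac{d\sigma(x)}{x^\theta-\zeta},\qquad m(\zeta_j)=0.\]
Define $\phi_0=(x^\theta-\zeta_1)^{-1}$, $\phi_n=(\zeta_n-x^\theta)^{-1}$, and $\phi_j=(x^\theta-\zeta_j)^{-1}(x^\theta-\zeta_{j+1})^{-1}$ for $0<j<n$. Each $\phi_j$ has $\sigma$-integral zero and is negative exactly on $(x_j,x_{j+1})$. Hence
\begin{equation}\label{balance}
\int_{x_j}^{x_{j+1}}|\phi_j|d\sigma=\frac12\int|\phi_j|d\sigma,\qquad j=0,\dots,n.
\end{equation}
We write $\Pi^\flat$ for any product obtained from $\Pi$ by omitting at most two indices $j$.

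\subsection{Logarithmic bounds}

\begin{proposition}\label{prop:log}
In the sector $|\arg z|\le\eta_0$,
\begin{equation}\label{upper}
|\Pi^\flat(z)|\le n^Ch_ne^{n(U\mu(z)-\ell)}.
\end{equation}
For every sufficiently large fixed $R$ and large $n$, we have $x_n\le R$ and $c_n=O(\log n)$. Moreover $\|u\|_{L^p[0,R]}=O(\log n)$ for all $p<\infty$, and
\begin{equation}\label{two}
-C\log(n/|\Im z|)\le u(z)\le C\log n,\qquad|z|\le R,\quad|\arg z|\le\eta_0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu_n$ be obtained from $\mu$ by spreading the mass of $[0,n^{-A'}]$ uniformly over $[n^{-A'},2n^{-A'}]$. By Lemma \ref{lem:dens}, $nU(\mu-\mu_n)$ is bounded if $A'$ is large. Let $\Pi^\flat$ involve $n-k$ zeros. By Lemmas \ref{lem:poisson} and \ref{lem:max}, the maximum of $\log|\Pi^\flat|-(n-k)U\mu_n$ over the sector is attained at a point $y\in S$ with $y\ge n^{-A'}$. On a disk of radius $n^{-C}$ around $y$, the function $nU\mu$ varies by $O(1)$. So $|\Pi^\flat|\le C\Pi^\flat(y)$ there. By Cauchy's estimate, $\Pi^\flat\ge\frac12\Pi^\flat(y)$ on an interval of length $n^{-C}$. On half of this interval, the omitted factors and $x^\alpha e^{W-n\Phi}$ are at least $n^{-C}$. Since $\int\Pi w=h_n$, we obtain \eqref{upper}.

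By \eqref{upper} and \eqref{growth}, the integral of $(1+x)^C\Pi^\flat w/h_n$ over $[R,\infty)$ is at most $e^{-n}$ if $R$ is large. In particular $\sigma([0,R])\ge\frac12$. If $x_n>R$, the left side of \eqref{balance} for $j=n$ would be at most $e^{-n}/\zeta_n$, and the right side at least $1/(4\zeta_n)$. So $x_n\le R$, and it follows that
\begin{equation}\label{mass}
\int_{x_j}^{x_{j+1}}|\phi_j|d\sigma\ge c,\qquad j=0,\dots,n.
\end{equation}
We have $|\phi_j|\Pi\le C(1+x)^2\Pi^\flat$. By \eqref{upper}, the points beyond $R$ and the points within $n^{-C}$ of $x_j$ or $x_{j+1}$ contribute $o(1)$ to \eqref{mass}, if $C$ is large. Hence $u\ge c_n-C\log n$ at one of the remaining points. By \eqref{upper} and Cauchy's estimate, this holds on an interval $I_j\subset(x_j,x_{j+1})\cap[n^{-C},R]$ of length $n^{-C}$.

Let $\rho_j$ be the uniform probability measure on $I_j$, and $\rho'=\sum_{j=0}^n\rho_j$. The kernel $L(x,y)$ increases as $y$ moves away from $x$ in either direction. For $x\in I_j$, we compare $I_i$ with $x_{i+1}$ if $i<j$, and with $x_i$ if $i>j$. This gives $U\rho'(x)\ge U\rho(x)+U\rho_j(x)$. Therefore
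\[u'=U(\rho'-(n+1)\mu_n)\ge c_n-C\log n\]
on $\supp\rho'$. By Lemma \ref{lem:max} for $-u'$ and by Lemma \ref{lem:poisson}, this holds in the whole sector. At infinity it gives $c_n\le C\log n$. On the other hand, \eqref{upper} says that $u\le c_n+C\log n$, and at infinity this gives $c_n\ge-C\log n$.

For $|z|\le R$ we have $u=u'+U(\rho+\delta_0-\rho')-(1+\theta)\log|z|+O(1)$. By interlacing, the distribution function of $\rho+\delta_0-\rho'$ is bounded by $1$. Its potential is therefore at most the total variation of $L(z,\cdot)$ on $[0,R]$, which gives \eqref{two}. On the real line, this potential is a sum of Hilbert transforms, in $x$ and in $x^\theta$, of bounded functions. The $L^p$ bound follows from the theorem of M.~Riesz.
\end{proof}

\subsection{Oscillations on the support}

We call a sequence of functions $f_n$ on a fixed finite union of compact intervals \emph{negligible} if $\|f_n\|_p=O(\log n)$ for all $p<\infty$, and $\int_If_n=O(n^{-\kappa})$ uniformly over subintervals $I$. In that case
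\begin{equation}\label{test}
\int f_ng\,dx=O(n^{-\kappa'})\qquad\text{whenever }|g|\le Cd^{-1+\epsilon}\text{ and }|g'|\le Cd^{-C},
\end{equation}
where $d$ is the distance to a set with a bounded number of points. To see this, use H\"older's inequality near these points and integrate by parts elsewhere. In particular, \eqref{test} applies to the measures of Lemma \ref{lem:B}. It also shows that negligibility is preserved by the substitutions $x\mapsto x^{\theta}$ and $x\mapsto x^{1/\theta}$, and by the Hilbert transform.

The function $m$ maps the upper half-plane to itself, and $|m(i)|\asymp1$. Since $\arg m$ is bounded, the boundary values $\log m_+$ are bounded in $L^p_{\rm loc}$ for every $p<\infty$, uniformly in $n$.

\begin{proposition}\label{prop:osc}
The following two functions are negligible on $S$:
\[\arg m_+(x^\theta)-\frac\pi2,\qquad u(x)-c_n+\log2\pi+\chi(x)-\log|m_+(x^\theta)|-\tfrac12\log(\theta x^{\theta-1}).\]
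\end{proposition}

\begin{proof}
Let $s=\Pi w/(h_n\theta x^{\theta-1})$, so that $\Im m_+=\pi s$. The claim is that $\log(m_+/(2\pi is))$ is negligible. The $L^p$ bounds are already known.

Put $\eta=n^{-5/6}$. Consider an interval $J$ of length $4n^{-2/3}$ in the variable $t=\log x$, such that $e^J\subset S$ is at distance at least $n^{-\kappa}$ from $\cE$. We take $\kappa$ so small that $x\psi\ge n^{-1/50}$ there. In the definition of $s$, replace $\log(w/x^{\theta-1})$ by its tangent line in the variable $t$ at the center of $J$. This gives a holomorphic function $\tilde s(\tau)$ with $\tilde s=s\,(1+O(n^{-1/3}))$ on $J$. We study
\[r(\tau)=\frac{m(e^{\theta\tau})}{2\pi i\,\tilde s(\tau)}\]
on the rectangle $J\times(0,2\eta]$, where it is holomorphic. By \eqref{upper} and Cauchy's estimate, $|s|+|s'|\le n^C$ near $J$. So $|m|\le n^C$ on the rectangle. We collect four properties of $r$.

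(a) For $\eta\le\Im\tau\le2\eta$, the estimates \eqref{two} and \eqref{mono} for $\mu$ give $|\tilde s|\ge n^{-C}e^{cn^{1/6-1/50}}$. Hence $|r|\le e^{-n^{1/9}}$.

(b) By the $L^p$ bound, each outer eighth of $J$ contains a point where $u\ge-n^{1/10}$. Since $|\tilde s(t+iy)|\ge\tilde s(t)$, we have $|r|\le e^{2n^{1/10}}$ on the vertical segments above these two points.

(c) On $J$, away from the zeros of $p_n$, we have $\Re r_+=s/(2\tilde s)=\frac12+O(n^{-1/3})$.

(d) Since $m(\zeta_j)=0$, we have $m(\zeta)=(\zeta-\zeta_j)\big(\int(x^\theta-\zeta_j)^{-2}d\sigma+o(1)\big)$ as $\zeta\to\zeta_j$. The function $\tilde s$ has a double zero there, with positive coefficient. Thus $r=(b+o(1))/(i(\zeta-\zeta_j))$ with $b>0$, and $\Re r\le o(|\zeta-\zeta_j|^{-1})$.

By (d) and the Phragm\'en--Lindel\"of principle, the zeros can be ignored in the maximum principle for $\Re r$. Seen from the points above the middle half $J'$ of $J$, the segments in (b) have harmonic measure $O(e^{-cn^{1/6}})$. Consequently
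\begin{equation}\label{rer}
\Re r\le\tfrac23\qquad\text{on }J'\times(0,2\eta].
\end{equation}
So $\log(1-r)$ is holomorphic there, with bounded imaginary part. By (a) and the Schwarz--Pick lemma, it is $O(\log(2\eta/y))$ at height $y\le\eta$ above the middle half of $J'$. For a subinterval $I$ of this middle half, Cauchy's theorem on $I\times(0,\eta)$ gives $\int_I\log(1-r_+)dt=O(\eta)$. By (c), $1-r_+=\overline{r_+}+O(n^{-1/3})$ and $|r_+|\ge\frac13$. Therefore
\[\int_I\log\frac{m_+}{2\pi is}\,dt=O(n^{-5/6}).\]
The part of $S$ away from $\cE$ is covered by $O(n^{2/3}\log n)$ such intervals. The rest has measure $O(n^{-\kappa})$ and is handled by the $L^p$ bounds.
\end{proof}

\subsection{The gaps}

Let $S_\delta$ be the $\delta$-neighborhood of $S$.

\begin{lemma}\label{lem:gap}
There is $\kappa_0>0$ such that, for $\delta=n^{-\kappa_1}$ with any fixed $0<\kappa_1<1/(2A)$,
\begin{equation}\label{outside}
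h_n^{-1}\int_{[0,\infty)\setminus S_\delta}(1+x)^2\,\Pi^\flat w\,dx=O(n^{-\kappa_0}).
\end{equation}
Outside $S_\delta$, the polynomial $p_n$ has at most one zero in each of the $N$ gaps, and no other zeros. Furthermore,
\begin{equation}\label{near}
\sum_{x_j\in S_\delta\setminus S}\dist(x_j,S)^{1/2}=O(\delta^{1/2}\log n).
\end{equation}
\end{lemma}

\begin{proof}
Let $x>0$ lie in a fixed compact set $K\subset[0,\infty)\setminus S$. The measure $\beta_x=\omega-\Re(B_{l_x}+B_{\tilde l_{x^\theta}})$ has mass $1$, and $L(x,\cdot)-U\beta_x$ equals a bounded constant $k_x$ on $S$. By Lemma \ref{lem:max}, $L(x,\cdot)-U\beta_x\le k_x$ everywhere. We integrate this against $\rho^\flat-n\mu$, where $\rho^\flat$ counts the zeros of $\Pi^\flat$. This measure has bounded total mass and is positive off $S$. As $U\beta_x$ is bounded on $[0,R]$, we get
\[\log\Pi^\flat(x)-nU\mu(x)\le\int u\,d\beta_x+O(1)=c_n+O(1).\]
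The last step uses Proposition \ref{prop:osc} and \eqref{test}. So the contribution of $K$ to \eqref{outside} is at most $C\int_Kx^\alpha e^{-n\Phi}dx$. By Condition F this is $O(n^{-\kappa_0})$. In a small fixed neighborhood of $S$, but outside $S_\delta$, we have $\Phi\ge c\delta^A$, and \eqref{upper} suffices. It also suffices for large $x$. This proves \eqref{outside}.

By \eqref{outside} and \eqref{mass}, every interval $(x_j,x_{j+1})$, $0\le j\le n$, meets $S_\delta$. This gives the second claim.

Let $x\notin S$ be at distance $d\le\delta$ from $S$. In the disk $|z-x|<d$, the function $e^u$ is the modulus of a holomorphic function. Jensen's formula at $x+id/8$, together with \eqref{two}, shows that it has $O(\log(n/d))$ zeros within distance $d/4$ of $x$. Summing over geometrically decreasing scales $d$ gives \eqref{near}.
\end{proof}

We now fix $\kappa_1<\min\{1/(2A),\kappa_0/2\}$. Let $m^\circ$ be the Stieltjes transform of $\sigma|_{S_\delta}$ in the variable $\zeta$. On the part of the $j$-th gap which lies outside $S_\delta$, the function $m^\circ$ is real and $(m^\circ)'\ge c$. So there is a point $d_j^\circ$ in the closure of this part such that $m^\circ(\zeta)/(\zeta-d_j^\circ)\ge c$ on it. We define $P_j\in A_j$ as follows.
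\begin{itemize}
\item If $p_n$ has a zero $x_i$ in this part, let $P_j=x_i\in\cR_1$, so that $d_j=\zeta_i$. From $m(\zeta_i)=0$ and \eqref{outside} we get $m^\circ(\zeta_i)=O(n^{-\kappa_0})$. Hence $d_j-d_j^\circ=O(n^{-\kappa_0})$.
\item Otherwise, let $P_j=d_j=d_j^\circ\in\cR_2$.
\end{itemize}

\begin{lemma}\label{lem:refl}
The function $\log|m_+(x^\theta)|-\log|m_\bP(x^\theta)|$ is negligible on $S$.
\end{lemma}

\begin{proof}
By \eqref{outside}, $m_+-m_+^\circ=O(n^{-\kappa_0/2})$ on $S^\theta$. Kolmogorov's weak type estimate for the Herglotz function $-1/m^\circ$ shows that $|m^\circ_+|\ge n^{-\kappa_0/4}$ outside a set of measure $O(n^{-\kappa_0/4})$. Together with the $L^p$ bounds for both logarithms, this makes $\log m_+-\log m^\circ_+$ negligible on $S^\theta$.

Now consider $\xi=\frac1\pi(\arg m_+^\circ-\arg m_{\bP,+})$. It is bounded and compactly supported. On $S^\theta$ we have $\arg m_{\bP,+}=\pi/2$, so $\xi$ is negligible there by Proposition \ref{prop:osc}. Off $S^\theta$, it vanishes outside a set of measure $O(\delta)$, by the choice of the $d_j$. The exponential representation of Herglotz functions gives
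\[\log|m^\circ_+(\zeta)|-\log|m_{\bP,+}(\zeta)|=\log\sigma(S_\delta)+\mathrm{p.v.}\int\frac{\xi(y)}{y-\zeta}dy,\]
and the right side is negligible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The measure $\nu'=\nu-\nu_\bP$ has mass $0$. Off $S$, it consists only of the zeros counted in \eqref{near}. By Proposition \ref{prop:osc}, Lemma \ref{lem:refl} and \eqref{modeleq},
\begin{equation}\label{key}
U\nu'=c_n-c_\bP-\log2\pi-\chi+(\text{negligible})\qquad\text{on }S.
\end{equation}
We integrate \eqref{key} against $B_{l_z}$ and against $\omega$. By Lemma \ref{lem:B}, \eqref{test} and \eqref{near},
\begin{align}
\int l_zd\nu'&=\int\mathcal G_{l_z}d\nu'-\int U\nu'\,dB_{l_z}=\langle\chi,l_z\rangle+O(n^{-\kappa}),\label{fin1}\\
c_n&=c_\bP+\log2\pi+\int\chi\,d\omega+O(n^{-\kappa}).\label{fin2}
\end{align}
Let $z$ be the midpoint of the $j$-th gap. The imaginary part of \eqref{fin1} says that $\nu'((z,\infty))=\langle\chi,1_j\rangle+O(n^{-\kappa})$. The number of zeros to the right of $z$ is an integer. Therefore the vector $\be$ of Proposition \ref{prop:model} satisfies
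\[\be=\be_n+O(n^{-\kappa})\pmod{\mathbb Z^N}.\]
We have $p_n(z)=\exp(n\int l_zd\mu+\int l_zd\nu_\bP+\int l_zd\nu')$. We insert \eqref{modelsol} here and in \eqref{fin2}. As $\Theta$ is smooth, periodic and positive on $\mathbb R^N$, we may replace $\be$ by $\be_n$. This proves (i) and (ii).

For (iii), the function $s$ is itself holomorphic in a small disk $D$ around $x^*$, and we take $\tilde s=s$ in the proof of Proposition \ref{prop:osc}. Then $\Re r_+=\frac12$ exactly. Since $\Re V(xe^{iy})=V(x)+O(y^2)$, properties (a) and (b) persist, and (a) holds at all heights from $\eta$ up to the top of $D$. So \eqref{rer} holds in the upper half of $D$. There we define
\[\Psi(z)=(1-r)\,e^{\int l_zd\nu}.\]
From $1-r_+=\overline{r_+}$ we obtain two consequences. First,
\begin{equation}\label{cos}
p_n(x)=2\Re\big(\Psi_+(x)e^{n\int l_{x+i0}d\mu}\big).
\end{equation}
Second, using $\Phi=0$ on $S$, the function $\Psi$ continues analytically to the lower half of $D$ as
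\[\frac{i\theta}{2\pi}\,e^{c_n-W(z)}z^{\theta-1-\alpha}\,m(z^\theta)\exp\Big(-\int\log(z^\theta-y^\theta)d\nu(y)\Big).\]
The zeros of $m$ are simple and cancel against the last factor, so $\Psi$ has no zeros in $D$.

For $z\in D$, the density of $B_{l_z}$ is $O(|x-z|^{-1})$ near $x^*$. The identity $\int l_zd\nu=\int\mathcal G_{l_z}d\nu-\int u\,dB_{l_z}$ and the $L^2$ bound for $u$ then give $\int l_zd\nu=O((\Im z)^{-1/2}\log n)$. Combined with \eqref{two}, this shows that $\log|\Psi|=O(|\Im z|^{-1/2}\log n)$ in both halves of $D$. By the mean value property, $\log|\Psi|=O(\log n)$ in a smaller disk.

The function $F_n[l_z]$ also continues analytically to $D$, because $\chi$ is analytic there. Its logarithm is uniformly bounded, since the zeros of the theta function lie on the ovals. Thus $\log(\Psi/F_n)$ is holomorphic and $O(\log n)$ near $x^*$. By (i) and (a), it is $O(n^{-\kappa})$ on a fixed disk above the axis. The three circles theorem makes it $O(n^{-\kappa'})$ near $x^*$, and (iii) follows from \eqref{cos}. \qed

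\subsection{Example}

Let $S=[0,b]$ and $W=0$. Then $\cR$ is the sphere, uniformized by the map $z=J(s)=c(s+1)(1+1/s)^{1/\theta}$ of \cite{CR}, with $b=J(1/\theta)$. We have $\int l_zd\omega=\log(cs)$, $\ell_S=(1+\theta)\log c$ and $e^{\langle l_z,l_z\rangle}=c/J'(s)$. Theorem \ref{thm:main} becomes
\[F_n[l_z]=\Big(\frac s{s+1}\Big)^{\frac{\alpha+1}\theta-\frac12}\Big(\frac s{s-1/\theta}\Big)^{\frac12},\qquad h_n\sim2\pi\theta^{-1/2}c^{\alpha+1}e^{n\ell},\]
whether the hard edge is regular or critical. For $V(x)=x$ one has $c=\theta$ and $e^\ell=(\theta/e)^{1+\theta}$. The result then agrees, by Stirling's formula, with the exact value $h_n=\theta^nn!\,\Gamma(\theta n+\alpha+1)\,n^{-(1+\theta)n-\alpha-1}$.

\section{Fluctuations of linear statistics}\label{sec:clt}

We prove Theorem \ref{thm:clt}. Write $\E_f$ for the expectation in the ensemble with $W$ replaced by $W+f$. For $a>0$, let $f_a(x)=\log(a+x)$, so that $\E e^{X_n(f_a)}=(-1)^np_n(-a)$. Replacing $W$ by $W+f$ turns $\chi$ into $\chi+f$ and $\be_n$ into $\be_n+\bv(f)$. We apply Theorem \ref{thm:main} repeatedly, adding or removing one function $f_a$ at a time. The factors telescope, and we obtain
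\begin{equation}\label{group}
\log\E e^{X_n(f)}=n\int fd\mu+\log F_n[f]+o(1)
\end{equation}
for every integer combination $f$ of the $f_a$.

Let $\mathcal X$ be the Banach space of the functions in the theorem, modulo constants, with norm $\|f\|=\sup(1+x)|f'(x)|$. Let $\mathcal L_n(f)$ be the left side of \eqref{clt}. We claim that $\mathcal L_n$ is Lipschitz on bounded sets, uniformly in $n$.

For $x<y$ we have $\partial_x\partial_yL>0$. So the density of the ordered particles is multivariate totally positive of order two, whatever the weight. For such densities, coordinatewise nondecreasing functions are positively correlated \cite{KR}. Consequently $\E_fX_n(g)\le\E_{\tilde f}X_n(g)$ whenever $g$ and $\tilde f-f$ are nondecreasing. Let $\|f\|\le k\in\mathbb N$ and $\|g\|\le1$. The functions $kf_1\pm f$ and $f_1\pm g$ are nondecreasing, and hence
\[|\E_fX_n(g)-\E X_n(g)|\le2\big(\E_{kf_1}X_n(f_1)-\E_{-kf_1}X_n(f_1)\big).\]
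Put $\Lambda(j)=\log\E e^{jX_n(f_1)}$. By convexity, the bracket is at most $\Lambda(k+1)-\Lambda(k)-\Lambda(-k)+\Lambda(-k-1)$, which is bounded by \eqref{group}. The left side is the absolute value of the derivative of $\mathcal L_n$ at $f$ in the direction $g$. This proves the claim.

As $\mathcal X$ is separable, every subsequence has a further subsequence along which $\be_n\to\be$ modulo $\mathbb Z^N$ and $\mathcal L_n$ converges pointwise to a continuous function $\mathcal L$. Let
\[\mathcal M(f)=\tfrac12\langle f,f\rangle+\log\frac{\Theta(\be+\bv(f))}{\Theta(\be)}.\]
By \eqref{group}, $\mathcal L-\mathcal M$ is additive on the subgroup of $\mathcal X$ generated by the differences $f_a-f_b$. The closure of this subgroup contains
\[\frac s{a+x}=\lim_{k\to\infty}k\,(f_{a+s/k}-f_a),\qquad s\in\mathbb R,\ a>0.\]
These functions span a dense subspace of $\mathcal X$, because a measure is determined by its Stieltjes transform. So $\mathcal L-\mathcal M$ is additive and continuous on $\mathcal X$, hence linear. By Jensen's inequality, $\mathcal L\ge0=\mathcal L(0)$. The linear term must therefore be minus the derivative of $\mathcal M$ at $0$, which is \eqref{clt}. \qed

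\end{document}
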